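\documentclass[12pt]{amsart}

\usepackage{amsthm, amsmath, amssymb, fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Sz\'asz inequalities without determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knese used a determinantal representation to bound a two variable
stable polynomial by its Taylor coefficients of order at most two, and
he deduced a weaker bound in more variables. We give a short proof of
his two variable inequality from the maximum principle. The proof works
in any number of variables, so it also gives his several variable
inequality, with better constants.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

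A polynomial $p\in\C[z_1,\dots,z_n]$ is called \emph{stable} when it
vanishes nowhere on $\C_+^n$, where $\C_+$ is the open upper half plane.
In one variable, Sz\'asz found a bound for such polynomials that does
not involve the degree.

\begin{theorem}[Sz\'asz \cite{Sz}]
Every stable polynomial $p(z)=1+c_1z+c_2z^2+\cdots$ satisfies
\[
|p(z)|\le \exp\bigl(|c_1||z|+3(|c_1|^2+|c_2|)|z|^2\bigr).
\]
\end{theorem}

Bounds of this kind produce normal families, and so help to identify
the entire functions that are limits of stable polynomials
\cite[Chapter VIII]{Levin}. Borcea and Br\"and\'en \cite{BB} proved a
version in $n$ variables for their classification of stability
preservers, and Knese sharpened it as follows. We write $p_j$ and
$p_{jk}$ for the first and second partial derivatives of $p$, and $Hp$
for the Hessian. Also, $a\cdot z=\sum_j a_jz_j$,
$\|z\|_\infty=\max_j|z_j|$, $|z|$ is the Euclidean norm, and the norm of
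a matrix is its operator norm.

\begin{theorem}[Knese {\cite[Theorems 1.4 and 1.5]{Knese}}]\label{knese}
Let $p\in\C[z_1,\dots,z_n]$ be stable with $p(0)=1$, and put
\[
Q=\Bigl|\sum_{j}p_j(0)\Bigr|^2-\Re\sum_{j,k}p_{jk}(0).
\]
For $n=2$,
\begin{equation}\label{main}
|p(z)|\le\exp\Bigl(\Re(\nabla p(0)\cdot z)+\frac12Q\|z\|_\infty^2\Bigr).
\end{equation}
For arbitrary $n$,
\begin{equation}\label{weak}
|p(z)|\le\exp\Bigl(\sqrt2\,|\nabla p(0)||z|
+\bigl(|\nabla p(0)|^2+\|\Re Hp(0)\|\bigr)|z|^2\Bigr).
\end{equation}
\end{theorem}

The one variable case of \eqref{main} goes back to de Branges
\cite[Lemma 5]{dB}. This is pointed out by Pikul, Szyma\'nski and
Wojtylak \cite{PSW}, who study matrix versions.

The only earlier proof of Theorem \ref{knese} that we know is the
original one. It starts from the theorem of Grinshpan,
Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman \cite{GKVW} that a
polynomial without zeros in the bidisk has a contractive determinantal
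representation. This representation is transferred to the half plane,
and three matrix lemmas then lead to \eqref{main}. A further argument
reduces $n$ variables to two, with some loss in the constants.

Our aim is a proof that needs neither the representation nor the
reduction. It gives the following.

\begin{theorem}\label{polydisk}
Inequality \eqref{main} holds for every $n$, every stable
$p\in\C[z_1,\dots,z_n]$ with $p(0)=1$, and every $z\in\C^n$.
\end{theorem}

Rescaling the variables gives a Euclidean version.

\begin{theorem}\label{euclid}
Under the same hypotheses,
\[
|p(z)|\le\exp\Bigl(\Re(\nabla p(0)\cdot z)
+\frac12\bigl(|\nabla p(0)|^2+\|\Re Hp(0)\|\bigr)|z|^2\Bigr).
\]
\end{theorem}

These two theorems contain \eqref{main} and \eqref{weak}. Knese obtained
the first for polynomials with a determinantal representation and the
second for real $z$ \cite[Theorems 3.3 and 7.3]{Knese}. His examples
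$(1-z_1^2/k)^k$, with $z_1$ imaginary and $k\to\infty$, show that the
factor $\frac12$ cannot be lowered in either.

The plan is simple. It is enough to consider points with all $|z_j|=1$.
After inverting the variables, $|p(z)|$ becomes the product of the moduli
of the roots of a monic one variable polynomial. The sum of the squares
of these roots can be read off from the first coefficients of $p$, but
what we need is the sum of their squared moduli. To pass from one to the
other, we replace the number $i$ by a parameter $s$, both in the point
and in the coefficients of $p$. The roots are real for real $s$, and the
maximum principle then controls them at $s=i$.

The two lemmas behind this, proved in Section \ref{sec:roots}, have
precedents. Lemma \ref{HB} is the easy half of the Hermite--Biehler
theorem \cite[Chapter VII]{Levin}. Lemma \ref{schur} is a polynomial
form of Schur's eigenvalue inequality \cite{Schur}. It could be deduced
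from that inequality and the Helton--Vinnikov theorem \cite{HV}, in the
manner of Gurvits \cite{Gurvits}, but we prove it directly. The scheme of
replacing $i$ by a parameter and applying the maximum principle to the
imaginary parts of roots appears in Zhang's recent proof of Schoenberg's
inequality for critical points \cite[Section 2]{Zhang}, where it is
credited to a suggestion of ChatGPT. We use a different subharmonic
function, whose boundary behavior follows from continuity of roots
alone. The main new step is the reduction of \eqref{main} to these
lemmas in Section \ref{sec:main}.

Finally, the same argument allows a zero at the origin. Let
$\vec1=(1,\dots,1)$.

\begin{theorem}\label{vanish}
Let $p=P_r+P_{r+1}+\cdots$ be the homogeneous expansion of a stable
polynomial in $n$ variables, with $P_r\not\equiv0$. Then
$P_r(\vec1)\ne0$. Normalize $p$ so that $P_r(\vec1)=1$, and put
\[
c=\nabla P_{r+1}(\vec1)-P_{r+1}(\vec1)\nabla P_r(\vec1),\qquad
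Q=|P_{r+1}(\vec1)|^2-2\Re P_{r+2}(\vec1).
\]
Then
\[
|p(z)|\le\|z\|_\infty^r
\exp\Bigl(\Re(c\cdot z)+\frac12Q\|z\|_\infty^2\Bigr).
\]
\end{theorem}

Section \ref{sec:vanish} proves this and compares it with
\cite[Theorems 1.7 and 1.8]{Knese}. That section is not needed for
Theorems \ref{polydisk} and \ref{euclid}.

\section{Polynomials with real roots}\label{sec:roots}

For complex numbers $a$ and $s$, set
\[
a[s]=\Re a+s\Im a,
\]
so that $a[i]=a$. We apply this notation to vectors entry by entry and
to polynomials coefficient by coefficient.

\begin{lemma}\label{HB}
Let $f\in\C[t]$ be monic, with no zeros in $\Im t<0$. Then $f[s]$ has
only real zeros for every $s\in\R$.
\end{lemma}

\begin{proof}
If all zeros of $f$ are real, then $f[s]=f$. Otherwise let $f^*$ be $f$
with its coefficients conjugated, and let $\Im t<0$. Each zero $\zeta$ of
$f$ satisfies $|t-\zeta|\ge|t-\bar\zeta|$, strictly if $\zeta\notin\R$,
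so $|f(t)|>|f^*(t)|$. Since $|1-is|=|1+is|$, the polynomial
\[
2f[s]=(1-is)f+(1+is)f^*
\]
does not vanish at $t$. Having real coefficients, it does not vanish at
$\bar t$ either.
\end{proof}

\begin{lemma}\label{schur}
Let $F\in\C[s,t]$ have total degree $N$ and be monic of degree $N$ in
$t$. Factor it for each $s$ as
$F(s,t)=\prod_{\ell=1}^N(t+\lambda_\ell(s))$, and suppose that all
$\lambda_\ell(s)$ are real when $s$ is real. Then
$\sum_\ell\lambda_\ell(s)^2=A+Bs+Cs^2$ with $A,B,C\in\R$, and
\[
\sum_\ell|\lambda_\ell(i)|^2\le A+C.
\]
\end{lemma}

\begin{proof}
The $k$th elementary symmetric function of the $\lambda_\ell(s)$ is a
real polynomial in $s$ of degree at most $k$. This gives the first
assertion. It also shows that the coefficients of
$\prod_\ell(t+\lambda_\ell(s)/s)$ converge as $|s|\to\infty$. By
continuity of roots, there are constants $\mu_\ell$ such that
$\lambda_\ell(s)=\mu_\ell s+o(|s|)$, with a suitable ordering for each
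$s$. Taking $s$ real shows that $\mu_\ell\in\R$ and
$\sum_\ell\mu_\ell^2=C$. Thus the function
\[
v(s)=\Bigl(\sum_\ell(\Im\lambda_\ell(s))^2\Bigr)^{1/2}-\sqrt C\,\Im s,
\qquad \Im s\ge0,
\]
is continuous, vanishes on $\R$, and is $o(|s|)$ at infinity.

Outside a finite set (the zeros of the discriminants of the irreducible
factors of $F$), the $\lambda_\ell$ can locally be chosen holomorphic.
There $v$ is subharmonic, because the Euclidean norm of a vector of
harmonic functions is subharmonic. The usual Phragm\'en--Lindel\"of
argument now gives $v(i)\le0$. Indeed, let $M_R=o(R)$ be the maximum of
$|v|$ on the upper semicircle $|s|=R$. On the upper half disk of radius
$R$, the harmonic function $\omega(s)=\frac2\pi\arg\frac{R+s}{R-s}$ has
boundary values $0$ on the diameter and $1$ on the arc. Hence
$v\le M_R\,\omega$ by the maximum principle. (The finitely many
exceptional points $e$, including $\pm R$, do no harm: add
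$\epsilon\sum_e\log|s-e|$ to the bounded function $v-M_R\,\omega$ and let
$\epsilon\downarrow0$.) Since $\omega(i)=O(1/R)$, letting $R\to\infty$
gives $v(i)\le0$.

In other words, $\sum_\ell(\Im\lambda_\ell(i))^2\le C$, and so
\[
\sum_\ell|\lambda_\ell(i)|^2
=\Re\sum_\ell\lambda_\ell(i)^2+2\sum_\ell(\Im\lambda_\ell(i))^2
\le(A-C)+2C.\qedhere
\]
\end{proof}

\section{Sz\'asz inequality in $n$ variables}\label{sec:main}

We begin with an identity that does not use stability. Let
$p(z)=\sum_\beta a_\beta z^\beta$ with $a_0=1$. Fix an integer
$m>\deg p$ and put $N=mn$. For $u\in\C^n$ define
\begin{equation}\label{T}
(T_up)(t)
=p\Bigl(\frac1{t+u_1},\dots,\frac1{t+u_n}\Bigr)\prod_{j}(t+u_j)^m
=\sum_\beta a_\beta\prod_{j}(t+u_j)^{m-\beta_j}.
\end{equation}
This is a monic polynomial of degree $N$, say
$\prod_\ell(t+\lambda_\ell)$. For large $t$ we have
$1/(t+u_j)=t^{-1}-u_jt^{-2}+O(t^{-3})$, and therefore
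\[
\frac{\prod_\ell(1+\lambda_\ell/t)}{\prod_j(1+u_j/t)^m}
=1+\frac1t\sum_jp_j(0)
+\frac1{t^2}\Bigl(\frac12\sum_{j,k}p_{jk}(0)-\sum_jp_j(0)u_j\Bigr)
+O(t^{-3}).
\]
Taking logarithms and comparing the coefficients of $t^{-2}$ gives
\begin{equation}\label{squares}
\sum_\ell\lambda_\ell^2
=m\sum_ju_j^2+2\sum_jp_j(0)u_j
+\Bigl(\sum_jp_j(0)\Bigr)^2-\sum_{j,k}p_{jk}(0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{polydisk}]
Suppose first that $|z_j|=1$ for all $j$. Put $u_j=\bar z_j=1/z_j$ and
\begin{equation}\label{F}
F(s,t)=\bigl(T_{u[s]}(p[s])\bigr)(t)
=\sum_\beta a_\beta[s]\prod_j(t+u_j[s])^{m-\beta_j}.
\end{equation}
Then $|F(i,0)|=|p(z)|$. Because $a_0[s]=1$, the polynomial $F$ has total
degree $N$ and is monic of degree $N$ in $t$.

Let $s$ be real, so that $u[s]\in\R^n$. If $\Im t<0$, then every
$1/(t+u_j[s])$ lies in $\C_+$. By stability, $f=T_{u[s]}p$ has no zeros
in $\Im t<0$. Since $u[s]$ is real, $F(s,\cdot)=f[s]$, and this has only
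real zeros by Lemma \ref{HB}. So Lemma \ref{schur} applies to $F$.

The quadratic $A+Bs+Cs^2$ is the right side of \eqref{squares} with
$p[s]$ and $u[s]$ in place of $p$ and $u$. A product $a[s]\,b[s]$
contributes $\Re(a\bar b)$ to $A+C$, and a single term $a[s]$ contributes
$\Re a$. Hence
\[
A+C=N+2\Re(\nabla p(0)\cdot z)+Q.
\]
Using $x\le e^{x-1}$, as Knese does, and then Lemma \ref{schur}, we get
\[
|p(z)|^2=\prod_\ell|\lambda_\ell(i)|^2
\le\exp\Bigl(\sum_\ell|\lambda_\ell(i)|^2-N\Bigr)
\le\exp\bigl(2\Re(\nabla p(0)\cdot z)+Q\bigr).
\]
This is \eqref{main} on the unit torus.

For general $z\ne0$, let $\rho=\|z\|_\infty$. The case just proved,
applied to the stable polynomial $p(\rho\,\cdot)$, says that
\[
\bigl|p(w)e^{-\nabla p(0)\cdot w}\bigr|\le e^{Q\rho^2/2}
\qquad\text{when }|w_1|=\dots=|w_n|=\rho.
\]
By the maximum modulus principle in each variable, the same bound holds
whenever $\|w\|_\infty\le\rho$, and in particular at $w=z$.
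\end{proof}

\begin{proof}[Proof of Theorem \ref{euclid}]
By continuity we may assume that no $z_j$ is zero. Apply Theorem
\ref{polydisk} to the stable polynomial $p(|z_1|w_1,\dots,|z_n|w_n)$ at
the point $w_j=z_j/|z_j|$. The linear term is $\Re(\nabla p(0)\cdot z)$,
and $Q$ is replaced by
\[
\Bigl|\sum_jp_j(0)|z_j|\Bigr|^2-\sum_{j,k}\Re p_{jk}(0)\,|z_j||z_k|
\le\bigl(|\nabla p(0)|^2+\|\Re Hp(0)\|\bigr)|z|^2.\qedhere
\]
\end{proof}

\section{Sz\'asz inequality with a zero at the origin}\label{sec:vanish}

Theorem \ref{vanish} requires a few well known facts about homogeneous
stable polynomials. Here $\partial_j=\partial/\partial z_j$.

\begin{lemma}\label{homog}
Let $P$ be stable and homogeneous of degree $r$. Then $P(\vec1)\ne0$. If
$P(\vec1)=1$, then $P$ has real coefficients, and the numbers
\[
K_{jk}=\partial_jP(\vec1)\,\partial_kP(\vec1)-\partial_j\partial_kP(\vec1)
\]
are nonnegative and have sum $r$.
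\end{lemma}

\begin{proof}
We have $i^rP(\vec1)=P(i\vec1)\ne0$. Let $P(\vec1)=1$ and $x\in\R^n$. The
monic polynomial $t\mapsto P(x+t\vec1)$ has no zeros in $\C_+$ and, by
homogeneity, none in $-\C_+$. So $P(x)$ is real, and $P$ has real
coefficients.

Factoring $P$ as a polynomial in $z_j$ shows that
$\Im(\partial_jP/P)\le0$ on $\C_+^n$. By continuity this also holds at
$\vec1+i\epsilon e_k$ for small $\epsilon>0$, where $e_k$ is the $k$th
coordinate vector. At that point
$\Im(\partial_jP/P)=-\epsilon K_{jk}+O(\epsilon^2)$, so $K_{jk}\ge0$.
Euler's identity gives $\sum_{j,k}K_{jk}=r^2-r(r-1)=r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanish}]
As observed in \cite[Section 8]{Knese}, Hurwitz's theorem shows that
$P_r=\lim_{\rho\downarrow0}\rho^{-r}p(\rho\,\cdot)$ is stable. So Lemma
\ref{homog} applies to $P_r$, and we may normalize $P_r(\vec1)=1$.

Let $|z_j|=1$ for all $j$, put $u=\bar z$, and define $T_up$ and $F$ by
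\eqref{T} and \eqref{F}. The coefficients $a_\beta$ with $|\beta|=r$ are
real and have sum $1$. Hence $F$ has total degree $N-r$ and is monic of
that degree in $t$. Its zeros in $t$ are real for real $s$, exactly as
before.

With all $P_l$ and their derivatives evaluated at $\vec1$, the expansion
for large $t$ is now
\begin{multline*}
t^rp\Bigl(\frac1{t+u_1},\dots,\frac1{t+u_n}\Bigr)
=1+\frac1t\bigl(P_{r+1}-\nabla P_r\cdot u\bigr)\\
+\frac1{t^2}\Bigl(P_{r+2}-\nabla P_{r+1}\cdot u
+\sum_j(\partial_jP_r)u_j^2
+\frac12\sum_{j,k}(\partial_j\partial_kP_r)u_ju_k\Bigr)+O(t^{-3}),
\end{multline*}
so \eqref{squares} becomes
\[
\sum_\ell\lambda_\ell^2
=\sum_j(m-2\partial_jP_r)u_j^2+\sum_{j,k}K_{jk}u_ju_k
+2c\cdot u+P_{r+1}^2-2P_{r+2}.
\]
Replacing $p$ by $p[s]$ leaves $P_r$ and $K_{jk}$ unchanged and turns $c$
into $c[s]$. Since $\sum_j\partial_jP_r=r$, Lemma \ref{homog} gives
\[
A+C=N-2r+\sum_{j,k}K_{jk}\Re(u_j\bar u_k)+2\Re(c\cdot z)+Q
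\le N-r+2\Re(c\cdot z)+Q.
\]
There are $N-r$ roots, so $x\le e^{x-1}$ and Lemma \ref{schur} yield
$|p(z)|^2\le\exp(2\Re(c\cdot z)+Q)$ on the unit torus. For general
$z\ne0$, apply this to $\rho^{-r}p(\rho\,\cdot)$ with
$\rho=\|z\|_\infty$, and use the maximum modulus principle for
$p(w)e^{-c\cdot w}$.
\end{proof}

Theorem \ref{vanish} gives \cite[Theorem 1.8]{Knese} with the constants
$C_0=0$, $C_1=\sum_j|c_j|$ and $C_2=Q/2$. Since
$\rho^r\le e^{r(\rho^2-1)/2}$, it also gives
\[
|p(z)|\le e^{-r/2}
\exp\Bigl(\Re(c\cdot z)+\frac12(Q+r)\|z\|_\infty^2\Bigr).
\]
For $n=2$, Theorem 1.7 in the 2017 arXiv version of \cite{Knese} states
this with $c+\nabla P_r(\vec1)$ in place of $c$. The extra term should be
deleted: for $p=z_1$ and $z=(-1,0)$ it would give $1\le e^{-1}$.

\end{document}
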